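\documentclass[reqno,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}_\psi}
\def\pl{\underline{p}}
\def\pu{\overline{p}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\begin{document}

\title{Endpoint estimates for the obstacle problem with variable growth and $L^1$-data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For obstacle problems with log-H\"older growth exponent $p(\cdot)$ and integrable data, we prove that the entropy solution and its gradient lie in the Marcinkiewicz spaces with the optimal exponents $N(p(\cdot)-1)/(N-p(\cdot))$ and $N(p(\cdot)-1)/(N-1)$. The estimates are global, need no smoothness of the operator or the domain, and fail for every weaker modulus of continuity of $p(\cdot)$. We also prove the Lewy--Stampacchia inequalities for all bounded measurable exponents, and find exactly how large the jumps of $p(\cdot)$ may be if the flux is to remain integrable.
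\end{abstract}

\section{Introduction}

Let $\Om$ be a bounded open subset of $\R^N$, $N\ge2$. We study the integrability of the solution of
$$u\ge\psi,\quad \A u\ge f,\quad (\A u-f)(u-\psi)=0\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,$$
where $f\in L^1(\Om)$ and $\A u=-\dv a(x,\nabla u)$ is a monotone operator with the growth of $-\Delta_{p(\cdot)}u=-\dv(|\nabla u|^{p(x)-2}\nabla u)$.

For constant $p<N$ and no obstacle, B\'enilan \textit{et al.} \cite{B6} showed that $u$ and $|\nabla u|$ belong to the Marcinkiewicz spaces of exponents
\begin{equation}\label{Q}
Q_0=\frac{N(p-1)}{N-p}\qquad\text{and}\qquad Q_1=\frac{N(p-1)}{N-1}.
\end{equation}
Obstacles were treated in \cite{BG,BC}. The theory was carried over to log-H\"older exponents by Sanch\'on and Urbano \cite{SU} for equations, and by Rodrigues, Sanch\'on and Urbano \cite{RSU} for the obstacle problem. The main theorem of \cite{RSU} gives a unique entropy solution, with $u$ and $\nabla u$ integrable to every power uniformly below, respectively,
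$$q_0(x)=\frac{Np(x)}{(N-p(x))\sup p'}\qquad\text{and}\qquad q_1(x)=\frac{q_0(x)\,p(x)}{q_0(x)+1}.$$
These are strictly smaller than $Q_0(x)$ and $Q_1(x)$ wherever $p(x)>\inf p$. Because of this loss, the Lewy--Stampacchia inequalities are proved in \cite{RSU} only if $\inf(q_1-p+1)>0$, which restricts the global oscillation of $p$. For related versions of these inequalities see \cite{AMS,MTV}.

For equations, integrability below the exponents \eqref{Q} was obtained in \cite{BW,BH}. The endpoint was raised as a problem in \cite[Remark 3.3]{SU}. The closest result to ours is the local answer of Almeida, Harjulehto, H\"ast\"o and Lukkari \cite{AHHL}, who also showed that the exponents are sharp. Their model theorem gives $u\in M^{Q_0(\cdot)}_{\rm loc}$ and $|\nabla u|\in M^{Q_1(\cdot)}_{\rm loc}$ for the $p(\cdot)$-Laplace equation with $p$ H\"older continuous and $p\ge2$. It rests on pointwise potential estimates. For nonnegative supersolutions such estimates for $u$ need only log-H\"older continuity \cite{LMM}, but those for $\nabla u$ need regularity of $a$ in both variables \cite{BH}. The global gradient estimates of \cite{BOP} require small oscillation of the coefficients and a flat boundary.

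We prove the endpoint estimates globally, for equations and obstacle problems, under the hypotheses of \cite{RSU} alone. The proof uses no potentials. The level at which $u$ must be truncated in order to estimate $|\{|\nabla u|^{p-1}>t\}|$ depends on $p$. We therefore truncate at a level that varies with $x$, and show that its gradient produces only a lower order error. We then show that log-H\"older continuity cannot be weakened. Its sharpness is known for other questions, such as the density of smooth functions (see \cite{DHHR,BDS}).

Our second purpose is to remove all restrictions on $p$ from the Lewy--Stampacchia inequalities. In general they must be read in the entropy sense, because the flux $a(x,\nabla u)$ need not be integrable. We find the exact threshold: for exponents with values in $[p_0,p_1]$, where $1<p_0<N$, the flux is always integrable if and only if $p_1<(N-1)p_0/(N-p_0)$.

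To define solutions, let $V$ be the completion of $C_c^\infty(\Om)$ for the norm $\|\nabla v\|_{p(\cdot)}$. For log-H\"older $p$ this is $W^{1,p(\cdot)}_0(\Om)$. Put $\K=\{v\in V: v\ge\psi\text{ a.e.}\}$ and $T_t(s)=\max\{-t,\min\{t,s\}\}$. If $T_t(u)\in V$ for all $t>0$, the gradient of $u$ is defined by $\nabla T_t(u)=\chi_{\{|u|<t\}}\nabla u$. The following notion is that of \cite{BC,RSU}.

\begin{defn}
A measurable, a.e.\ finite function $u\ge\psi$ is an entropy solution for $\{f,\psi\}$ if $T_t(u)\in V$ and
\begin{equation}\label{ent}
\int_\Om a(x,\nabla u)\cdot\nabla T_t(u-\varphi)\,dx\le\int_\Om f\,T_t(u-\varphi)\,dx
\end{equation}
for all $t>0$ and $\varphi\in\K\cap L^\infty(\Om)$.
\end{defn}

The choice $\psi\equiv-\infty$ is allowed, and gives the entropy solutions of the equation $\A u=f$.

Section 2 contains the assumptions and the results. The \textit{a priori} estimates are proved in Section 3, and existence, uniqueness and continuous dependence in Section 4. Section 5 treats the Lewy--Stampacchia inequalities. In Section 6 we construct the two counterexamples.

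\section{Main results}

We write $\underline q$ and $\overline q$ for the essential infimum and supremum of a function $q$, and $q'=q/(q-1)$. The exponent $p$ is measurable, and $a$ is a Carath\'eodory function such that, for a.e.\ $x$ and all $\xi\ne\xi'$,
\begin{equation}\label{H1}
\begin{gathered}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^{p(x)},\qquad |a(x,\xi)|\le\gamma\big(j(x)+|\xi|^{p(x)-1}\big),\\
(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')>0,
\end{gathered}
\end{equation}
where $\alpha,\gamma>0$ and $0\le j\in L^{p'(\cdot)}(\Om)$. The obstacle $\psi:\Om\to[-\infty,\infty)$ is measurable, and
\begin{equation}\label{H2}
1<\pl\le\pu<\infty,\qquad f\in L^1(\Om),\qquad\text{there is }\varphi_0\in\K\cap L^\infty(\Om).
\end{equation}
The obstacles of \cite{RSU} satisfy this with $\varphi_0=\psi^+$.

Two further conditions on $p$ will appear. The first is the standing assumption of \cite{RSU}:
\begin{equation}\label{LH}
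\pu<N,\qquad |p(x)-p(y)|\le\frac{C}{\log(1/|x-y|)}\quad\text{for }|x-y|<\tfrac12 .
\end{equation}
A function satisfying the last inequality is called log-H\"older. For the second condition, let $p_-(x)$ and $p_+(x)$ be the limits, as $\rho\to0$, of the essential infimum and supremum of $p$ on $\Om\cap B_\rho(x)$. The condition is
\begin{equation}\label{J}
p_+(x)\,\big(N-p_-(x)\big)<(N-1)\,p_-(x)\qquad\text{for all }x\in\overline\Om .
\end{equation}
It restricts only the jumps of $p$. It holds for every $p\in C(\overline\Om)$, and hence under \eqref{LH}.

As in \cite{SU}, $v\in M^{q(\cdot)}(\Om)$ means that $\sup_{t>0}\int_{\{|v|>t\}}t^{q(x)}dx<\infty$. From now on $Q_0$ and $Q_1$ are the functions given by \eqref{Q} with $p=p(x)$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{H1}--\eqref{LH}. There is a unique entropy solution $u$ for $\{f,\psi\}$, and
$$u\in M^{Q_0(\cdot)}(\Om),\qquad |\nabla u|\in M^{Q_1(\cdot)}(\Om).$$
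More generally, if $r$ is log-H\"older and $0<\underline r\le\overline r<\infty$, then
\begin{equation}\label{est}
\int_{\{|u|^{r(x)}>t\}}t^{Q_0(x)/r(x)}dx+\int_{\{|\nabla u|^{r(x)}>t\}}t^{Q_1(x)/r(x)}dx\le C\qquad\text{for all }t>0,
\end{equation}
where $C$ depends on $f$ only through a bound for $\|f\|_1$. The left-hand side tends to $0$ as $t\to\infty$, uniformly for $f$ in compact subsets of $L^1(\Om)$.
\end{thm}

\begin{rem}
The formulation with a variable power $r$ is borrowed from \cite{AHHL}, where it is shown that such powers do not preserve Marcinkiewicz spaces in general. The choices $r=Q_0$ and $r=Q_1$ give
$$|u|^{Q_0(\cdot)},\ |\nabla u|^{Q_1(\cdot)}\in L^{1,\infty}(\Om),\qquad\text{hence}\qquad a(x,\nabla u)\in L^{N',\infty}(\Om).$$
In particular, \cite[Theorem 2.1]{RSU} holds with $Q_0,Q_1$ in place of $q_0,q_1$. By Fatou's lemma, \eqref{est} also holds whenever $u$ and $\nabla u$ are limits in measure of solutions, and of their gradients, with data bounded in $L^1$. This covers solutions with measure data obtained by approximation.
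\end{rem}

The next result concerns the dependence on $f$. Existence and uniqueness beyond the log-H\"older setting have been studied before (see \cite{BW,OT}), and we claim no novelty for part (i). We prove it because it is needed in this generality.

\begin{thm}\label{stab}
Assume \eqref{H1}--\eqref{H2}. For each $f\in L^1(\Om)$ there is a unique entropy solution $u$ for $\{f,\psi\}$. If $f_n\to f$ in $L^1(\Om)$, the solutions $u_n$ for $\{f_n,\psi\}$ have the following properties.
\begin{itemize}
\item[(i)] $u_n\to u$ and $\nabla u_n\to\nabla u$ in measure.
\item[(ii)] Under \eqref{J}, $a(x,\nabla u_n)\to a(x,\nabla u)$ in $L^1(\Om)$.
\item[(iii)] Under \eqref{LH}, the convergence is strong in the endpoint spaces:
$$\sup_{t>0}\Big(\int_{\{|u_n-u|>t\}}t^{Q_0(x)}dx+\int_{\{|\nabla u_n-\nabla u|>t\}}t^{Q_1(x)}dx\Big)\longrightarrow0 .$$
\end{itemize}
\end{thm}

We turn to the Lewy--Stampacchia inequalities. The set $\{u=\psi\}$ is understood up to a null set.

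\begin{thm}\label{LS}
Assume \eqref{H1}--\eqref{H2}. Suppose that $\eta\psi\in V$ for all $\eta\in C_c^\infty(\Om)$, and that $\A\psi\le g$ in $\mathcal D'(\Om)$ for some $g\in L^1(\Om)$. Then the entropy solution $u$ for $\{f,\psi\}$ is the entropy solution of an equation $\A u=f+\lambda$, where
$$0\le\lambda\le(g-f)^+\chi_{\{u=\psi\}}\qquad\text{a.e.\ in }\Om .$$
Under \eqref{J} this equation also holds in $\mathcal D'(\Om)$, so that $\A u\in L^1(\Om)$ and
$$f\le\A u\le f+(g-f)^+\chi_{\{u=\psi\}}\qquad\text{a.e.\ in }\Om .$$
\end{thm}

For log-H\"older $p$ and $\psi\in W^{1,p(\cdot)}(\Om)$, the condition $\eta\psi\in V$ is automatic. So \cite[Theorem 2.5]{RSU} holds without the assumption $\inf(q_1-p+1)>0$.

\begin{rem}
According to \cite[Theorem 2.7]{RSU}, the upper bound is an equality when $g=\A\psi$. We neither use nor extend that statement. Its proof, in \cite[Lemma 5.3]{RSU}, relies on the claim that $\dv\xi=0$ a.e.\ on $\{\xi=0\}$ whenever $\xi$ and $\dv\xi$ are integrable. This claim is false. By Alberti's theorem \cite{Al}, some $\phi\in C^1$ has $\nabla\phi=(x_2,0,\dots,0)$ on a set of positive measure. The field $\xi=(\partial_2\phi,\,x_2-\partial_1\phi,0,\dots,0)$ vanishes on that set and has $\dv\xi\equiv1$.
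\end{rem}

Finally, both \eqref{LH} and \eqref{J} are optimal, already for $\A=-\Delta_{p(\cdot)}$ and $\psi=0$. In the next two theorems $u$ is the entropy solution of that problem, and also of the equation without obstacle.

\begin{thm}\label{ex1}
Let $\omega$ be a concave modulus of continuity with
$$\limsup_{\rho\to0}\ \omega(\rho)\log(1/\rho)=\infty,$$
and let $1<p_0<N$. On any $\Om$ there are an exponent $p$, with $p_0\le p\le\pu<N$ and $|p(x)-p(y)|\le\omega(|x-y|)$, and a datum $f\in L^1(\Om)$ such that $u\notin M^{Q_0(\cdot)}(\Om)$ and $|\nabla u|\notin M^{Q_1(\cdot)}(\Om)$. Moreover, neither $|u|^{Q_0(\cdot)}$ nor $|\nabla u|^{Q_1(\cdot)}$ belongs to $L^{1,\infty}(\Om)$.
\end{thm}

\begin{thm}\label{ex2}
Let $1<p_0<N$ and $p_1=(N-1)p_0/(N-p_0)$. There are a smooth bounded open set $\Om\ni0$, an exponent $p$ with values in $[p_0,p_1]$ that is smooth away from $0$, and a datum $f\in L^1(\Om)$ such that $|\nabla u|^{p(\cdot)-1}$ is not integrable in any neighbourhood of $0$.
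\end{thm}

\section{A priori estimates}

Functions in $V$ are extended by zero. The space $V$ is reflexive and embeds in $W^{1,\pl}_0(\Om)$. Hence a bounded sequence in $V$ that converges in measure converges weakly in $V$. Approximation by smooth functions then gives two facts that we use without comment.

First, if $G$ is Lipschitz on $\Om\times\R^m$, $G(x,0)=0$ and $v_1,\dots,v_m\in V$, then $G(x,v_1,\dots,v_m)\in V$. Second, every $z\in V\cap L^\infty$ is a limit, weakly in $V$ and boundedly a.e., of compactly supported Lipschitz functions. If $z\ge0$ has compact support, these can be taken nonnegative and supported in a fixed compact set.

In this section \eqref{H1}--\eqref{H2} hold, $u$ is an entropy solution for $\{f,\psi\}$, and $M=\|\varphi_0\|_\infty$, so that $\psi\le M$. Constants may depend on $N,\Om,p,\alpha,\gamma,j,\varphi_0$ and on a bound for $\|f\|_1$. By \eqref{H1} and Young's inequality,
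\begin{equation}\label{young}
a(x,\xi)\cdot(\xi-\zeta)\ge\tfrac\alpha2|\xi|^{p}-C\big(j^{p'}+|\zeta|^{p}\big)\qquad\text{for all }\xi,\zeta\in\R^N .
\end{equation}
We begin with the usual energy bounds (cf.\ \cite{B6,RSU}).

\begin{lem}\label{energy}
For $t\ge1$ and $h\ge M$,
\begin{gather}
\int_{\{|u|\le t\}}|\nabla u|^{p}dx\le Ct,\qquad\int_{\{h\le|u|\le h+2\}}|\nabla u|^{p}dx\le C,\label{en}\\
|\{|u|\ge t\}|+|\{|\nabla u|\ge t\}|\le Ct^{1-\pl}.\label{tight}
\end{gather}
\end{lem}

\begin{proof}
For the first bound use \eqref{ent} with $\varphi=\varphi_0$ at level $t+M+1$, together with \eqref{young}. For the second use $\varphi=T_h(u)$ at level $2$. The first bound gives $\int|\nabla T_t(u)|^{\pl}\le Ct$. Poincar\'e's inequality then bounds $|\{|u|\ge t\}|$, and Chebyshev's inequality bounds $|\{|\nabla u|\ge t,\ |u|<t\}|$.
\end{proof}

\begin{lem}\label{sub}
Under \eqref{J} there is $\delta\in(0,1]$ such that
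$$\int_\Om\big(|u|^{p-1+\delta}+|a(x,\nabla u)|^{1+\delta}\big)\,dx\le C .$$
\end{lem}

\begin{proof}
If $p_-<N$, then \eqref{J} reads $p_+-1<N(p_--1)/(N-p_-)$. So we can cover $\overline\Om$ by finitely many balls $B$, each with numbers $s_1\in(1,N)$ and $s_2$ such that
$$s_1\le p\le s_2\ \text{ a.e.\ in }B\cap\Om,\qquad s_2-1<q:=\frac{N(s_1-1)}{N-s_1}.$$
Around a point where $p_-\ge N$, take $s_1$ close to $N$.

For large $t$, the function $(|T_t(u)|-t/2)^+$ vanishes on at least half of $B$, by \eqref{tight}. By \eqref{en}, its gradient has $L^{s_1}(B)$-norm at most $Ct^{1/s_1}$. The Sobolev--Poincar\'e inequality gives $|B\cap\{|u|\ge t\}|\le Ct^{-q}$. Since $q>s_2-1$, this bounds the first integral.

For $\ell,t\ge1$, we also get from \eqref{en} that
$$|B\cap\{|\nabla u|^{p-1}>\ell\}|\le Ct^{-q}+Ct\,\ell^{-s_2'} .$$
With $t=\ell^{s_2'/(q+1)}$ the right-hand side is $C\ell^{-s_2'q/(q+1)}$, and $s_2'q/(q+1)>1$ because $q>s_2-1$. As $j\in L^{p'(\cdot)}(\Om)$, the bound on the flux follows.
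\end{proof}

The variable truncation levels are obtained by inf-convolution.

\begin{lem}\label{reg}
Let $\phi$ be bounded and log-H\"older on $\Om$, and let $\eps>0$. For all large $t$ there is a Lipschitz function $H$ on $\Om$ such that
$$c\,t^{\phi(x)}\le H(x)\le t^{\phi(x)},\qquad|\nabla H|\le t^\eps H,$$
where $c>0$ does not depend on $t$.
\end{lem}

\begin{proof}
Put $\log H(x)=\inf_{y\in\Om}\{\phi(y)\log t+t^\eps|x-y|\}$. This function is $t^\eps$-Lipschitz and at most $\phi(x)\log t$. If $|x-y|\ge t^{-\eps/2}$ and $t$ is large, the expression in braces exceeds $\overline\phi\log t$. If $|x-y|<t^{-\eps/2}$, then $|\phi(x)-\phi(y)|\log t\le 2C/\eps$.
\end{proof}

The following estimate is the core of Theorem \ref{main}. We write $\kappa=(N-p)/(p-1)$.

\begin{prop}\label{key}
Assume \eqref{LH}, and let $b$ be log-H\"older with $0<\underline b\le\overline b<\infty$. There are constants $\beta,t_0,C>0$, depending also on $b$, such that for $t\ge t_0$
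$$\int_{\{|u|>t^{b\kappa}\}\cup\{|\nabla u|^{p-1}>t^{(N-1)b}\}}t^{Nb(x)}dx\le CE,$$
where
$$E=t^{-\beta}+\int_\Om|f|\min\{1,t^{-\beta}|u|\}\,dx .$$
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{sub}, and put $c_*=\inf b\kappa>0$, $\beta=\delta c_*/2$ and $\eps=\beta/\pu$. Lemma \ref{reg} gives Lipschitz functions $k$ and $m$ with
$$c\,t^{b\kappa}\le k\le\tfrac12t^{b\kappa},\qquad c\,t^b\le m\le t^b,\qquad|\nabla k|\le t^\eps k,\qquad|\nabla m|\le t^\eps m .$$
We take $t_0$ so large that $k\ge t^\beta\ge1$ and $t^{c_*}\ge2M$. Define
$$\theta=T_1\Big(\frac{u-T_M(u)}{k}\Big),\qquad w=|\theta|,\qquad S=\{M<|u|<M+k\}.$$
The function $\theta$ is unchanged if $u$ is replaced by $T_h(u)$ with $h\ge M+\sup k$. So $\theta\in V$, and
\begin{equation}\label{gradth}
\nabla\theta=k^{-1}(\nabla u-\theta\nabla k)\chi_S .
\end{equation}
Since $w\le\min\{1,|u|/k\}$ and $\delta\le1$, we have $w^p\le(|u|/k)^{p-1+\delta}$. Lemma \ref{sub} therefore gives
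\begin{equation}\label{R}
R:=\int_\Om t^{\eps p}k^{p-1}w^p\,dx\le t^\beta\int_\Om k^{-\delta}|u|^{p-1+\delta}dx\le Ct^{-\beta}.
\end{equation}

\smallskip\noindent\textit{Step 1: the energy below the level $k$.}
Let $\varphi=T_h(u)-\theta$, with $h$ as above. On $\{u>M\}$ we have $\varphi\ge M$, because $k\ge1$, and elsewhere $\varphi\ge u$. Thus $\varphi\in\K\cap L^\infty$. Moreover $T_1(u-\varphi)=\theta$: this is clear where $|u|\le h$, and elsewhere both sides equal $\operatorname{sign}u$. By \eqref{ent}, \eqref{gradth}, and \eqref{young} with $\zeta=\theta\nabla k$,
$$\frac\alpha2\int_S\frac{|\nabla u|^p}{k}\,dx\le\int_\Om|f|\,w\,dx+C\int_\Om\frac{j^{p'}}k\,dx+CR\le CE .$$
Using \eqref{en} on $\{|u|\le M\}$, we conclude that
\begin{equation}\label{step1}
\int_{\{w<1\}}\frac{|\nabla u|^p}{k}\,dx\le CE .
\end{equation}

\smallskip\noindent\textit{Step 2: the set where $w=1$.}
Let $Z=(|\nabla w|+t^\eps w)/m$. The definition of $\kappa$ gives $m^{N-p}\le Ck^{p-1}$. Hence \eqref{gradth}, \eqref{R} and \eqref{step1} yield
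$$\int_\Om m^NZ^p\,dx\le C\int_S\frac{|\nabla u|^p}k\,dx+CR\le CE .$$
Put $s=(N-1)\pu/(N-\pu)>1$ and $X=\int_\Om m^Nw^{sN'}dx<\infty$. Sobolev's inequality for $m^{N-1}w^s\in W^{1,1}_0(\Om)$ gives
$$X^{1/N'}\le C_1\int_\Om m^Nw^{s-1}Z\,dx .$$
Note that $(s-1)p'\ge(s-1)\pu/(\pu-1)=sN'$ and $w\le1$. So, for every $\ell>0$,
$$w^{s-1}Z\le\ell\,w^{(s-1)p'}+\ell^{1-p}Z^p\le\ell\,w^{sN'}+\ell^{1-p}Z^p,$$
and therefore
$$X^{1/N'}\le C_1\ell X+C\max\{\ell^{1-\pl},\ell^{1-\pu}\}\,E .$$
If $X>0$, choose $\ell=X^{-1/N}/(2C_1)$ and absorb the first term. This gives $X^{(N-\pl)/N}\le CE$ or $X^{(N-\pu)/N}\le CE$. Since $\pu<N$ and $E\le1+\|f\|_1$, in both cases $X\le CE$. Thus
\begin{equation}\label{step2}
\int_{\{w=1\}}t^{Nb}dx\le CE .
\end{equation}

\smallskip\noindent\textit{Step 3: conclusion.}
Where $|u|>t^{b\kappa}$ we have $|u|-M\ge k$, so $w=1$. Where $|\nabla u|^{p-1}>t^{(N-1)b}$, the identity $(N-1)p'-\kappa=N$ gives $|\nabla u|^p/k\ge t^{Nb}$. The result follows from \eqref{step1} and \eqref{step2}.
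\end{proof}

\section{Existence, uniqueness and continuous dependence}

In this section we prove Theorems \ref{main} and \ref{stab}. The three lemmas adapt the approximation scheme of \cite{B6,BC}, and use only \eqref{H1}--\eqref{H2}.

\begin{lem}\label{bounded}
If $f\in L^\infty(\Om)$, there is $v\in\K\cap L^\infty(\Om)$ such that
\begin{equation}\label{vi}
\int_\Om a(x,\nabla v)\cdot\nabla(z-v)\,dx\ge\int_\Om f(z-v)\,dx\qquad\text{for all }z\in\K .
\end{equation}
This function is an entropy solution for $\{f,\psi\}$.
\end{lem}

\begin{proof}
The operator $\A:V\to V'$ is monotone and continuous, and it is coercive on $\K$ by \eqref{young}. So \eqref{vi} has a solution $v\in\K$ \cite[Chapter III]{KS}. The choice $z=v-T_t(v-\varphi)$, which lies between $v$ and $\varphi$, gives \eqref{ent}.

For $k\ge M$ let $A_k=\{|v|>k\}$ and $y(k)=\int(|v|-k)^+dx$. The choice $z=T_k(v)$ gives $\int_{A_k}|\nabla v|^p\le Cy(k)$, with $C$ depending on $\|f\|_\infty$. By Sobolev's inequality,
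$$y(k)\le C|A_k|^{1/N}\int_{A_k}|\nabla v|\,dx\le C|A_k|^{1/N}\big(|A_k|+y(k)\big).$$
For large $k$ it follows that $y\le C|A_k|^{1+1/N}=C(-y')^{1+1/N}$. Hence $y$ vanishes at a finite level, and $v$ is bounded.
\end{proof}

\begin{lem}\label{compare}
Let $u_n$ be entropy solutions for $\{f_n,\psi\}$, and let $v_n$ be given by Lemma \ref{bounded} for data $g_n\in L^\infty(\Om)$. If $\|f_n\|_1$ is bounded and $\|f_n-g_n\|_1\to0$, then $u_n-v_n\to0$ and $\nabla u_n-\nabla v_n\to0$ in measure.
\end{lem}

\begin{proof}
Let $D_n=(a(x,\nabla u_n)-a(x,\nabla v_n))\cdot(\nabla u_n-\nabla v_n)\ge0$. Take $\varphi=v_n$ in \eqref{ent} and $z=v_n+T_t(u_n-v_n)$ in \eqref{vi}. Subtracting,
$$\int_{\{|u_n-v_n|<t\}}D_n\,dx\le t\,\|f_n-g_n\|_1 .$$
By \eqref{tight}, $D_n\to0$ in measure. For $0<\eps<s$, let $d(x)$ be the minimum of $(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')$ over $|\xi|,|\xi'|\le s$ with $|\xi-\xi'|\ge\eps$. Then $d>0$ a.e., and
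$$\{|\nabla u_n-\nabla v_n|\ge\eps\}\subset\{|\nabla u_n|>s\}\cup\{|\nabla v_n|>s\}\cup\{D_n\ge d\}.$$
With \eqref{tight}, this proves the claim on the gradients.

Next, for $h\ge M+2$, apply Poincar\'e's inequality in $W^{1,1}_0$ to $z_n=T_1(u_n-T_h(v_n))\in V$:
$$\|z_n\|_1\le C\int_{\{|u_n|\le h+1,\ |v_n|<h\}}|\nabla u_n-\nabla v_n|\,dx+C\int_{\{h-1\le|u_n|\le h+1\}}|\nabla u_n|\,dx .$$
The first integral tends to $0$ as $n\to\infty$, by \eqref{en} and Vitali's theorem. The second is at most $C|\{|u_n|\ge h-1\}|^{1-1/\pl}$, by \eqref{en}. This quantity and $|\{|v_n|>h\}|$ are small for large $h$, uniformly in $n$. So $u_n-v_n\to0$ in measure.
\end{proof}

\begin{lem}\label{closed}
Let $v_n$ be entropy solutions for $\{g_n,\psi\}$. Suppose that $g_n\rightharpoonup f$ weakly in $L^1(\Om)$, and that $v_n\to u$ and $\nabla v_n\to Y$ in measure. Then $u$ is an entropy solution for $\{f,\psi\}$, and $Y=\nabla u$.
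\end{lem}

\begin{proof}
We may assume that the convergences hold a.e., so $u\ge\psi$. By \eqref{en}, $T_t(v_n)\rightharpoonup T_t(u)$ in $V$. For all but countably many $t$, $\nabla T_t(v_n)\to\chi_{\{|u|<t\}}Y$ a.e. Hence $Y=\nabla u$.

Fix $\varphi\in\K\cap L^\infty$, and $t$ with $|\{|u-\varphi|=t\}|=0$. The right-hand side of \eqref{ent} converges, because the $g_n$ are equi-integrable and $T_t(v_n-\varphi)$ converges boundedly a.e. On the left the integrands converge a.e., and by \eqref{young} they are bounded below by $-C(j^{p'}+|\nabla\varphi|^p)$. Fatou's lemma gives \eqref{ent} for $u$. The remaining values of $t$ follow by dominated convergence.
\end{proof}

\noindent\emph{Proof of Theorems \ref{main} and \ref{stab}.}
Let $v_n$ be given by Lemma \ref{bounded} for $g_n=T_n(f)$. Lemma \ref{compare}, applied to any two subsequences, shows that $v_n$ and $\nabla v_n$ are Cauchy in measure. By Lemma \ref{closed}, the limit $u$ is an entropy solution. If $f_n\to f$ in $L^1$ and $u_n$ is any entropy solution for $\{f_n,\psi\}$, Lemma \ref{compare} gives $u_n\to u$ and $\nabla u_n\to\nabla u$ in measure. This proves Theorem \ref{stab}(i) and, with $f_n=f$, uniqueness. Part (ii) follows from Lemma \ref{sub} and Vitali's theorem.

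Now assume \eqref{LH}. Apply Proposition \ref{key} with
$$b=\frac1{r\kappa}\qquad\text{and with}\qquad b=\frac{p-1}{(N-1)r}.$$
In the first case $t^{b\kappa}=t^{1/r}$ and $Nb=Q_0/r$. In the second $t^{(N-1)b}=t^{(p-1)/r}$ and $Nb=Q_1/r$. This gives \eqref{est} for $t\ge t_0$, and for $t<t_0$ it is trivial. Moreover,
$$E\le t^{-\beta}+t^{-\beta/2}\|f\|_1+\int_{\{|u|>t^{\beta/2}\}}|f|\,dx .$$
By \eqref{tight}, this tends to $0$ uniformly on compact sets of data. Theorem \ref{main} is proved.

It remains to prove Theorem \ref{stab}(iii). Since $\{|u_n-u|>t\}\subset\{|u_n|>t/2\}\cup\{|u|>t/2\}$, and likewise for the gradients, Theorem \ref{main} makes both integrals small for large $t$, uniformly in $n$. They are also uniformly small for $t$ near $0$. For $t$ in a compact subset of $(0,\infty)$ they tend to $0$ uniformly, by (i).\qed

\section{Lewy--Stampacchia inequalities}

We first treat bounded data, with a test function of the kind commonly used for Kato's inequality, and then pass to the limit.

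\medskip\noindent\emph{Proof of Theorem \ref{LS}.}
Let $f\in L^\infty(\Om)$, let $v$ be given by Lemma \ref{bounded}, and let $0\le\phi\in C_c^\infty(\Om)$. The choice $z=v+\phi$ in \eqref{vi} gives $\langle\A v-f,\phi\rangle\ge0$. For $\eps>0$ put
$$y_\eps=\Big(\phi-\frac{v-\psi}\eps\Big)^+ .$$
Then $0\le y_\eps\le\phi$. Also $y_\eps\in V$, because $y_\eps$ is unchanged when $v-\psi$ is multiplied by a nonnegative cut-off equal to $1$ on the support of $\phi$. The function
$$z=v-\eps(\phi-y_\eps)=v-\min\{\eps\phi,\,v-\psi\}$$
belongs to $\K$. Using \eqref{vi}, and then the inequality $\A\psi\le g$ tested with $y_\eps$, we get
$$\langle\A v-f,\phi\rangle\le\langle\A v-f,y_\eps\rangle\le\int_\Om\big(a(x,\nabla v)-a(x,\nabla\psi)\big)\cdot\nabla y_\eps\,dx+\int_\Om(g-f)\,y_\eps\,dx .$$
We have $\nabla v=\nabla\psi$ a.e.\ on $\{v=\psi\}$. By monotonicity, the first integral is therefore at most
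$$\int_{\{0<v-\psi<\eps\phi\}}|a(x,\nabla v)-a(x,\nabla\psi)|\,|\nabla\phi|\,dx,$$
which tends to $0$ with $\eps$. The second integral tends to $\int_{\{v=\psi\}}(g-f)\phi\,dx$. So $\lambda=\A v-f$ is a function, and $0\le\lambda\le(g-f)^+\chi_{\{v=\psi\}}$. The equation $\A v=f+\lambda$ extends to test functions in $V\cap L^\infty$. Thus $v$ is its entropy solution.

For general $f$, apply this to $f_n=T_n(f)$, obtaining $v_n$ and $\lambda_n$. By Theorem \ref{stab}, $v_n\to u$ and $\nabla v_n\to\nabla u$ in measure. Since $0\le\lambda_n\le(g-f_n)^+\le|g|+|f|$, a subsequence of $\lambda_n$ converges weakly in $L^1$ to some $\lambda$ with $0\le\lambda\le(g-f)^+$. The identity $\int\lambda_nT_1(v_n-\psi)\,dx=0$ passes to the limit, so $\lambda=0$ a.e.\ on $\{u>\psi\}$. By Lemma \ref{closed} with obstacle $-\infty$, $u$ is the entropy solution of $\A u=f+\lambda$. Under \eqref{J} the fluxes converge in $L^1$, so the equation also passes to the limit in $\mathcal D'(\Om)$.\qed

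\section{Optimality of the assumptions on the exponent}

Here $\A=-\Delta_{p(\cdot)}$, and the notation is local to each proof. In the first example the flux concentrates in thin channels along which $p$ is slightly larger.

\medskip\noindent\emph{Proof of Theorem \ref{ex1}.}
We start with a function $U\ge0$ of class $C^1$, supported in $B_1$, such that $|\nabla U|^{p_0-2}\nabla U\in W^{1,1}(\R^N)$, and such that $\nabla U=e_1$ and $U\ge c>0$ in a cube $(-\eta,\eta)^N$. To obtain it, take $((1-|z|^2)^+)^2$ and use a cut-off to replace it by its tangent plane near a noncritical point. If the neighbourhood is small, no critical point is created. Then translate, rotate and rescale.

Let $\phi(s)=\min\{1,2(1-|s|)^+\}$ and write $z=(z_1,\hat z)$. Given small $m>0$, and $\rho>0$ much smaller, define $\eps$, $L$, $\delta$ and $P$ by
$$\eps=m^{N+1},\qquad L^{p_0-1}\rho^{N-1}=m,\qquad L^\delta=\eps^{1-N},\qquad P(z)=\delta\,\phi\Big(\frac{z_1}\eta\Big)\phi\Big(\frac{|\hat z|}\eps\Big).$$
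On a ball $B_\rho(x_0)$, with $z=(x-x_0)/\rho$, set $u=L\rho\,U(z)$ and $p=p_0+P(z)$. Then
$$|\nabla u|^{p-2}\nabla u=L^{p_0-1}\big(|\nabla U|^{p_0-2}\nabla U+(L^{P}-1)e_1\big)(z).$$
Since $\|\partial_1L^P\|_1\le CL^\delta\eps^{N-1}=C$, we have
\begin{equation}\label{mass}
\|\Delta_{p(\cdot)}u\|_1\le Cm .
\end{equation}

Let $W$ be the set where $p=p_0+\delta$. Its measure is a constant times $\eps^{N-1}\rho^N$, and on it $|\nabla u|=L$ and $u\ge cL\rho$. Regard $Q_0$ and $Q_1$ as functions of the value of $p$. Then
\begin{equation}\label{big1}
L^{Q_1(p_0+\delta)}\eps^{N-1}\rho^N=m^{N'}\eps^{-1}\ge m^{-1}.
\end{equation}
Next, $(L\rho)^{Q_0(p_0)}\rho^N=m^{N/(N-p_0)}$ and $Q_0'(p_0)=N(N-1)/(N-p_0)^2$. As $\rho\to0$ with $m$ fixed, $\delta\to0$ and $\log(L\rho)/\log L\to(N-p_0)/(N-1)$. Therefore
\begin{equation}\label{big2}
\lim_{\rho\to0}\,(L\rho)^{Q_0(p_0+\delta)}\eps^{N-1}\rho^N=\big(m^N\eps^{-(N-1)p_0}\big)^{\frac1{N-p_0}}\ge m^{-\frac1{N-p_0}} .
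\end{equation}

For fixed $m$ we have $\|P\|_\infty+\|\nabla P\|_\infty\le C(m)/\log(1/\rho)$. By hypothesis, this is at most $\omega(\rho)$ for some arbitrarily small values of $\rho$. For those values, the concavity of $\omega$ gives
$$|p(x)-p(y)|\le\omega(\rho)\min\{1,|x-y|/\rho\}\le\omega(|x-y|).$$

Now fix countably many disjoint balls in $\Om$. In the $i$-th ball perform this construction with $m=2^{-i}$, $i\ge i_0$. Choose $\rho=\rho_i$ as above, so small that $\delta_i\le(N-p_0)/2$ and that the expression in \eqref{big2} exceeds half its limit. Put $p=p_0$ elsewhere. Then $p$ is a supremum of functions with modulus $\omega$, so it has modulus $\omega$.

Let $u=\sum u_i$ and $f=-\sum\Delta_{p(\cdot)}u_i$. By \eqref{mass}, the second series converges in $L^1$. The partial sums of the first are nonnegative Lipschitz solutions of the equation with the corresponding data. So they are entropy solutions, both for $\psi=0$ and for $\psi=-\infty$, and by Theorem \ref{stab} so is $u$. Finally, $p$ is constant on each $W_i$. Hence \eqref{big1} and \eqref{big2} show that $u$ and $\nabla u$ belong to none of the four spaces in the statement.\qed

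\medskip

In the second example the flux follows a spiral that winds infinitely often around the origin. The construction bends a simple laminate, of the type familiar from homogenization. We first build $u$ and a field $\sigma$ parallel to $\nabla u$, and then read off $p$ from $|\sigma|=|\nabla u|^{p-1}$.

\medskip\noindent\emph{Proof of Theorem \ref{ex2}.}
\textit{Step 1: coordinates.}
Put $h=|x|$ and $\tau=-\log h$. We work where $\tau$ is large. Let $\theta$ be the polar angle of $(x_1,x_2)$, and let $y=(x_3,\dots,x_N)/|x|$. If $N=2$, all terms in $y$ are absent and the functions $\chi,\lambda$ below equal $1$.

Let $D$ and $\Dv$ be the gradient and divergence for the cylindrical metric $|x|^{-2}dx^2$. Lengths and scalar products involving $D$ refer to this metric. Its volume element is $d\tau\,d\theta\,dy$, the $\tau$-, $\theta$- and $y$-directions are mutually orthogonal, $|D\tau|=1$, and $|D\theta|^2=(1-|y|^2)^{-1}$. For scalar functions $c$ and $v$,
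\begin{equation}\label{conf}
|\nabla v|=|Dv|/h,\qquad\dv(h^{2-N}c\nabla v)\,dx=\Dv(c\,Dv)\,d\tau\,d\theta\,dy .
\end{equation}

Choose the following smooth functions.
\begin{itemize}
\item $\lambda(y)>0$ on $\{|y|\le1\}$, equal to $(1-|y|^2)^{-1}$ for $|y|\le3/4$.
\item $\chi(y)\in[0,1]$, equal to $1$ for $|y|\le1/4$ and to $0$ for $|y|\ge1/2$, with $|\nabla\chi|+|\nabla^2\chi|\le C(1-\chi)^{7/8}$. It suffices that $1-\chi$ be the $16$th power of a smooth function.
\item $\nu\ge0$, $2\pi$-periodic with mean $1$ and vanishing on $[0,\pi]$, and a periodic primitive $G$ of $\nu-1$.
\end{itemize}
Define
$$s=\frac1h+\theta,\quad\kappa=\tau^{1/2}h^2,\quad\Lambda=1+h^2\lambda,\quad\beta=\frac{\chi(1-\kappa)}\Lambda,\quad v=\frac1h+\beta\,G(s).$$
For $|y|<3/4$ we use the coordinates $(\tau,s,y)$, in which the volume element is $d\tau\,ds\,dy$. Subscripts denote derivatives in these coordinates, and $Z$ is the coordinate field $\partial_\tau$. Put
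$$\mu=1+\Lambda\beta G'(s)=\kappa+(1-\kappa)\big(1-\chi+\chi\nu(s)\big),\qquad\eta=h\,G(s)\beta_\tau .$$
Then $h^2\le\kappa\le\mu\le C$ and $1-\chi\le2\mu$. The function $(1-\kappa)/\Lambda-1$ is $O(\kappa)$, together with its first and second derivatives. Hence
\begin{equation}\label{small}
\begin{gathered}
|\eta|+|\eta_\tau|+|D_y\eta|\le Ch\mu,\qquad|\mu_\tau|\le C\mu,\\
|D_y\mu|+|D_y\beta|+|D_y^2\beta|\le C\mu^{7/8}.
\end{gathered}
\end{equation}

\smallskip\noindent\textit{Step 2: a field with integrable divergence.}
Let
$$\Sigma=\frac{h\Lambda}{\mu+\eta}\,Dv .$$
For $|y|>1/2$ we have $\mu=1$, $\eta=0$ and $\Sigma=\Lambda D\tau$, so $\Dv\Sigma=O(h^2)$.

For $|y|<3/4$, the fields $Ds=D\tau/h+D\theta$ and $Z$ are orthogonal, with $|Ds|^2=\Lambda/h^2$ and $|Z|^2=\Lambda/(h^2\lambda)$. Thus $\Lambda D\tau=h\,Ds+h^2\lambda Z$. We insert this into $Dv=v_\tau D\tau+v_sDs+D_yv$, and use $hv_\tau=1+\eta$ and $\Lambda v_s=\mu-1$. The result is the orthogonal decomposition
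\begin{equation}\label{dec}
\Sigma=h\,Ds+\frac{\lambda h^2(1+\eta)}{\mu+\eta}\,Z+\frac{h\Lambda G}{\mu+\eta}\,D_y\beta .
\end{equation}
Consequently, for all $y$,
\begin{equation}\label{size}
|\Sigma|\approx1+\frac h\mu,\qquad h|Dv|\approx\mu+h,\qquad|\Sigma\cdot D\tau|\le C,
\end{equation}
where $\approx$ means comparability up to constants.

The first term in \eqref{dec} equals $D\tau+hD\theta$ and is divergence free. By \eqref{small}, the divergence of the second is $\lambda\,(h^2/\mu)_\tau+O(h)$, and that of the third is $O(h\mu^{-1/4})=O(h^{1/2})$. For fixed $(s,y)$, the function
$$\mu/h^2=\tau^{1/2}+(1-\chi+\chi\nu)\,(e^{2\tau}-\tau^{1/2})$$
increases with $\tau$, so $\int|(h^2/\mu)_\tau|\,d\tau\le1$. Therefore $\Dv\Sigma$ is integrable over the half-cylinder.

Fix $\delta\in(0,1/2)$ with $\delta p_0/(N-p_0)<1/2$, and set
$$m=\tau^{-\delta},\qquad\sigma=h^{2-N}m\,\frac{h\Lambda}{\mu+\eta}\,\nabla v,\qquad f=-\dv\sigma\quad(x\ne0).$$
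We have $\Dv(m\Sigma)=m\Dv\Sigma+m'\,\Sigma\cdot D\tau$. By \eqref{conf} and \eqref{size}, $f$ is integrable near $0$, and the flux of $\sigma$ through $\{|x|=h\}$ is $O(m)$, which tends to $0$ with $h$.

On the other hand, $|\sigma|=mh^{1-N}|\Sigma|$. On the set where $|y|\le1/4$ and $s\in[0,\pi]$ we have $\mu=\kappa$, so $|\Sigma|\ge c\tau^{-1/2}/h$. Hence, for every small $\rho$,
\begin{equation}\label{nonint}
\int_{B_\rho}|\sigma|\,dx\ge c\int_{-\log\rho}^\infty\tau^{-\delta-1/2}\,d\tau=\infty .
\end{equation}

\smallskip\noindent\textit{Step 3: the solution and the exponent.}
Let
$$\Phi(v)=c_0\,v^{\frac{N-p_0}{p_0-1}}(\log v)^{-\frac\delta{p_0-1}},\qquad\Om=\{0\}\cup\{v>v_0\},\qquad u=\Phi(v)-\Phi(v_0),$$
with $c_0$ small and then $v_0$ large. Since $v=1/|x|+O(1)$ and $\nabla v\ne0$, the set $\Om$ is a small smooth neighbourhood of $0$. Define $L$ by $L^{p_0-1}=mh^{1-N}$. By \eqref{size},
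$$|\nabla u|\approx c_0L(\mu+h),\qquad|\sigma|\approx L^{p_0-1}(1+h/\mu),$$
with constants independent of $c_0$. If $c_0$ is small, $|\nabla u|^{p_0-1}\le|\sigma|$.

The value of $p_1$ gives $L^{p_1-p_0}h^{p_1}=m^{p_0/(N-p_0)}$. Using $|\nabla u|\ge cLh$ and $|\sigma|\le CL^{p_0-1}\tau^{-1/2}/h$, we obtain
$$\frac{|\nabla u|^{p_1-1}}{|\sigma|}\ge c\,L^{p_1-p_0}h^{p_1}\tau^{1/2}=c\,\tau^{\frac12-\frac{\delta p_0}{N-p_0}}\longrightarrow\infty\qquad\text{as }x\to0 .$$
So for large $v_0$ we have $|\nabla u|^{p_1-1}\ge|\sigma|>1$ on $\overline\Om\setminus\{0\}$. The function
$$p=1+\frac{\log|\sigma|}{\log|\nabla u|}$$
is then smooth there and takes values in $[p_0,p_1]$. Since $\sigma$ and $\nabla u$ point in the same direction, $\sigma=|\nabla u|^{p-2}\nabla u$.

Finally, $u\ge0$ vanishes on $\partial\Om$ and tends to $\infty$ at $0$. So $T_t(u)$ is Lipschitz and belongs to $V$. If $\varphi\in V\cap L^\infty$, then $T_t(u-\varphi)$ equals $t$ near $0$. Integrate by parts on $\Om\setminus B_\rho$ and let $\rho\to0$. The flux through $\partial B_\rho$ tends to $0$, and we obtain \eqref{ent} with equality. Thus $u$ is the entropy solution for $\{f,0\}$ and for $\{f,-\infty\}$, and \eqref{nonint} completes the proof.\qed

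\end{document}
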